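\documentclass[11pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Dh}{\Delta_h}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\title{Convergence and spurious limits of the Crank--Nicolson scheme
for Hamilton--Jacobi--Bellman equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We analyze the Crank--Nicolson finite difference scheme for uniformly parabolic Bellman and Isaacs equations on the line with nonsmooth initial data. When the time step is proportional to the mesh size, we prove that corners in the data lead to a wrong limit, and we identify this limit as the solution of a transmission problem with explicit jump conditions. Jumps in the data lead to divergence at the rate of the inverse mesh size. We also prove that three initial backward Euler steps make the scheme stable in the maximum norm and convergent to the viscosity solution, for bounded data with finitely many discontinuities and with no relation between the two step sizes. These results establish phenomena that were observed numerically in the uncertain volatility model.
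\end{abstract}

\section{Introduction}\label{sec:1}
We consider the Crank--Nicolson approximation of the Hamilton--Jacobi--Bellman--Isaacs equation
\begin{equation}\label{eq:pde}
 \begin{cases}
 u_t=F(t,x,u,u_x,u_{xx}) & \text{in } Q:=(0,T]\times\R,\\[2pt]
 u(0,\cdot)=u_0 & \text{in } \R,
 \end{cases}
\end{equation}
where $u_0$ is bounded and
\begin{equation}\label{eq:F}
 F(t,x,r,p,z)=\inf_{\mu}\sup_{\nu}
 \bigl\{a^{\mu\nu}(t,x)z+b^{\mu\nu}(t,x)p+c^{\mu\nu}(t,x)r+f^{\mu\nu}(t,x)\bigr\}.
\end{equation}
The controls $\mu,\nu$ range over arbitrary nonempty sets, the coefficients are bounded and Lipschitz continuous, and $a^{\mu\nu}$ is uniformly positive. If one control set is a singleton, then \eqref{eq:pde} is a Bellman equation. Solutions are understood in the viscosity sense \cite{CIL,FS}. A basic example is the uncertain volatility model \cite{ALP,Lyons}. There $u_0$ is the payoff of an option, and it typically has corners or jumps.

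Monotone, stable and consistent schemes converge to the viscosity solution by the theorem of Barles and Souganidis \cite{BS}. The Crank--Nicolson scheme with time step $\tau$ and mesh size $h$ falls under this theory when $\tau\le ch^2$; see \cite{BJ} for error bounds. The scheme is of second order in both variables, however, and is normally used with $\tau$ proportional to $h$. For linear equations this regime is well understood. High frequencies are weakly damped, and a few initial backward Euler steps restore the accuracy for rough data \cite{LR,Ran}. This device is known as Rannacher time stepping. Giles and Carter \cite{GC} gave a sharp Fourier analysis of the scheme with and without it, and Reisinger and Whitley \cite{RW} analyzed a change of the time variable as an alternative.

For controlled diffusion, Pooley, Forsyth and Vetzal \cite{PFV} found a more serious failure. In their computations for the uncertain volatility model, the scheme converged to an incorrect value for a butterfly payoff and was unstable for a digital payoff. Bokanowski, Picarelli and Reisinger \cite[Section~4.2]{BPR1} reproduced the wrong limit. In both papers, Rannacher time stepping appeared to restore convergence, although the resulting scheme is still not monotone. To our knowledge, none of these observations has been proved, and the wrong limit has not been identified. Rigorous results for other nonmonotone methods include filtered schemes \cite{FO,BPR1}, discontinuous Galerkin methods under a Cordes condition \cite{SS}, and schemes with a local comparison property \cite{BC}. The closest result is the discrete $H^1$ stability of the two-step backward differentiation formula, which gives error bounds for smooth and piecewise smooth solutions \cite{BPR2}.

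We prove all three observations for equation \eqref{eq:pde} on uniform grids, and we determine the wrong limit.

\subsection{The numerical scheme}
For a function $U=(U_j)$ on the grid $x_j=jh$, $j\in\Z$, put
\[
 (DU)_j=\frac{U_{j+1}-U_j}{h},\qquad
 (D_0U)_j=\frac{U_{j+1}-U_{j-1}}{2h},\qquad
 (\Dh U)_j=\frac{U_{j+1}-2U_j+U_{j-1}}{h^2},
\]
and $A_t(U)_j=F(t,x_j,U_j,(D_0U)_j,(\Dh U)_j)$.
Fix an integer $m\ge0$, and let $\sigma\in[\tau/2,\tau]$. We first take $m$ backward Euler steps of length $\sigma$:
\begin{equation}\label{eq:start}
 B^0_j=u_0(x_j),\qquad B^k-B^{k-1}=\sigma A_{k\sigma}(B^k),\quad 1\le k\le m.
\end{equation}
We then set $U^0=B^m$ and $t_n=m\sigma+n\tau$, and continue with
\begin{equation}\label{eq:CN}
 \frac{U^{n+1}-U^n}{\tau}=\frac{V^{n+1}+V^n}{2},\qquad V^n:=A_{t_n}(U^n).
\end{equation}
The plain Crank--Nicolson scheme is the case $m=0$. A common form of Rannacher time stepping is $m=4$, $\sigma=\tau/2$.

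\subsection{Outline of the main results}
Let $m\ge3$, and let $\omega$ be the modulus of continuity of $u_0$, which need not tend to zero. Theorem~\ref{thm:Ran} gives
\[
 \norm{U^n}_\infty\le C(1+\norm{u_0}_\infty),\qquad
 \norm{U^n-U^n_{\rm BE}}_\infty\le C\bigl(\omega(\sqrt\tau)+\sqrt\tau(1+\norm{u_0}_\infty)\bigr),
\]
where $U^n_{\rm BE}$ is computed with backward Euler steps throughout. It also shows that $U^n$ converges to the viscosity solution if $u_0$ has finitely many discontinuities. No relation between $h$ and $\tau$ is required. For Lipschitz data, $m=2$ is enough.

Now let $m=0$ and $\tau/h\to\lambda\in(0,\infty)$. The diffusion coefficients selected by large positive and large negative second derivatives are $a_+=\inf_\mu\sup_\nu a^{\mu\nu}$ and $a_-=\sup_\mu\inf_\nu a^{\mu\nu}$. Define
\begin{equation}\label{eq:ab}
 \alpha=\frac12\Bigl(\frac1{a_-}+\frac1{a_+}\Bigr),\quad
 \beta=\frac12\Bigl(\frac1{a_-}-\frac1{a_+}\Bigr),\quad
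 \Gamma_s(j)=\frac1{2\pi}\int_{-\pi}^{\pi}
 \cos(j\theta)\exp\Bigl(-\frac{s}{\sin^2(\theta/2)}\Bigr)\dd\theta .
\end{equation}
Suppose that $u_0$ has corners at finitely many points $\xi_i$. Theorem~\ref{thm:corner} shows that $U^n$ converges to a function $v$ which solves \eqref{eq:pde} for $x\ne\xi_i$ and satisfies
\begin{equation}\label{eq:introjump}
 v_x(t,\xi_i+)-v_x(t,\xi_i-)=-\beta(t,\xi_i)\norm{\Gamma_{s_i(t)}*w_i}_{\ell^1},
 \qquad s_i(t)=\frac1{\lambda^2}\int_0^t\alpha(t',\xi_i)\dd t'.
\end{equation}
Here $w_i$ is an explicit sequence with at most two nonzero entries. It depends on the size of the corner and on its relative position in its grid cell, which is assumed to converge. The norm in \eqref{eq:introjump} never vanishes, so $v$ has a corner whenever $a_+\ne a_-$ at $(t,\xi_i)$. The viscosity solution has none. If instead $\tau=o(h)$, the limit is correct. For data with jumps, Theorem~\ref{thm:jump} shows that $hU^n$ converges to the solution of a problem of the same type. In the uncertain volatility model, $|U^n|$ therefore grows like $h^{-1}$ at every point of $Q$.

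These results concern one space dimension. We do not claim that the number of starting steps is minimal, and we do not treat the plain scheme when $\tau/h\to\infty$.

\subsection{Strategy}
Both parts depend on the component of $V^n$ that changes sign at every step. The scheme \eqref{eq:CN} is the backward Euler scheme with the source term $-(V^{n+1}-V^n)/2$. Since backward Euler satisfies a maximum principle, it suffices to show that the effects of this source on dyadic time intervals are summable. Energy estimates at three consecutive levels of regularity give the same bound on each interval, which just fails to be enough. After the implicit start we can also control third differences. An interpolation inequality and Hardy's inequality then give the missing small power of $n$.

Without the implicit start, a corner produces an alternating component $(-1)^n\phi^n$ of height $h^{-1}$ and width $h$. For large $|V^n|$, the relation $V^n=A_{t_n}(U^n)$ is close to $\Dh U^n=\alpha V^n-\beta|V^n|$. The alternating part of this relation is linear and determines $\phi^n$. The other part, $-\beta|\phi^n|$, does not change sign and converges to a point mass in $v_{xx}$. We build a reference solution with one corrector for each part, in the manner of perturbed test functions \cite{Evans}, and compare it with the numerical solution in a discrete $H^1$ norm.

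\paragraph{Organization of the paper.}
Section~\ref{sec:2} contains the discrete maximum principle and weighted energy estimates. Section~\ref{sec:3} treats the scheme with an implicit start, and Section~\ref{sec:4} identifies the limits of the plain scheme. Section~\ref{sec:5} applies the results to the uncertain volatility model. Appendix~\ref{sec:A} proves two auxiliary results on the continuous problems.

\paragraph{Notation.}
Grid functions are always bounded, and a function on $\R$ is identified with its nodal values when a discrete operator or norm is applied. We write $\norm{f}_\infty$ for the supremum norm and $|f|_{L^p}=(h\sum_j|f_j|^p)^{1/p}$. The norms of $\ell^p=\ell^p(\Z)$ carry no factor $h$, and $\mathbf e_j$ is the $j$th unit sequence. For a sequence $X^n$, put
\[
 \partial_\tau X^n=\frac{X^{n+1}-X^n}{\tau},\qquad X^{n+1/2}=\frac{X^n+X^{n+1}}2 .
\]
Positive constants $c,C$ never depend on $h$, $\tau$ or $n$.

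\section{The scheme and preliminary estimates}\label{sec:2}
We first write differences of the nonlinear operator as linear operators, which gives solvability and a maximum principle for each implicit step. We then prove energy estimates for these linear operators. Their coefficients have no regularity, so only their bounds can be used.

\subsection{Nonlinear differences and the discrete maximum principle}
The following assumption is in force throughout.

\medskip
\noindent\textbf{Assumption (A).}
There is $K\ge1$ such that all coefficients in \eqref{eq:F} are bounded by $K$ and $K$-Lipschitz on $[0,\infty)\times\R$, and $a^{\mu\nu}\ge K^{-1}$.
\medskip

We take $h\le K^{-2}$ and $\tau\le\tau_0$, where $\tau_0\le1/(2K)$ is small in terms of $K$. In Sections~\ref{sec:2} and~\ref{sec:3}, the constants depend only on $K$, $T$ and $m$.

Let $X=(r,p,z)$ and $X'=(r',p',z')$. The difference $F(t,x,X)-F(t,x,X')$ lies between the infimum and the supremum of the corresponding differences of the affine functions in \eqref{eq:F}. Hence
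\begin{equation}\label{eq:lin}
 F(t,x,X)-F(t,x,X')=\tilde a(z-z')+\tilde b(p-p')+\tilde c(r-r'),
 \quad K^{-1}\le\tilde a\le K,\quad |\tilde b|,|\tilde c|\le K,
\end{equation}
for suitable $\tilde a,\tilde b,\tilde c$. Put $F_\infty(t,x,z)=a_+(t,x)z$ for $z\ge0$ and $F_\infty(t,x,z)=a_-(t,x)z$ for $z\le0$. Assumption (A) also gives $|F(t,x,0)|\le K$ and
\begin{align}
 |F(t,x,X)-F(t',x',X)|&\le K(|t-t'|+|x-x'|)(1+|r|+|p|+|z|),\label{eq:Ftx}\\
 |F(t,x,X)-F_\infty(t,x,z)|&\le K(1+|r|+|p|).\label{eq:Finf}
\end{align}

Let $\mathcal L$ be the set of operators $L=\tilde a\Dh+\tilde bD_0+\tilde c$ whose coefficients are grid functions with the bounds in \eqref{eq:lin}. Then
\begin{equation}\label{eq:diff}
 A_t(U)-A_t(U')=L(U-U')\quad\text{for some }L\in\mathcal L .
\end{equation}
This representation is standard; see \cite[Section~3]{BPR2}. For $h\le K^{-2}$ the diffusion dominates the drift in each row, so the off-diagonal entries of $L$ are nonnegative. For the use of such domination in maximum-norm error estimates, see also \cite[Section~2.2]{FY}. Applying \eqref{eq:lin} and \eqref{eq:Ftx} at two adjacent nodes, we further obtain
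\begin{equation}\label{eq:DA}
 |DA_t(U)-\tilde aD\Dh U|_j\le C\Bigl(1+\max_{|i-j|\le1}\bigl(|U_i|+|(DU)_i|+|(\Dh U)_i|\bigr)\Bigr)
\end{equation}
for some grid function $\tilde a$ with values in $[K^{-1},K]$.

\begin{lemma}[Discrete maximum principle]\label{lem:dmp}
For $0<s\le\tau_0$ and every grid function $g$, the equation $U-sA_t(U)=g$ has a unique solution $U=J_{t,s}g$. The map $J_{t,s}$ preserves order, and
\begin{equation}\label{eq:dmp}
 \norm{J_{t,s}g-J_{t,s}g'}_\infty\le(1-Ks)^{-1}\norm{g-g'}_\infty,\qquad
 \norm{J_{t,s}g-g}_\infty\le2s\norm{A_t(g)}_\infty .
\end{equation}
The same holds with any $L\in\mathcal L$ in place of $A_t$.
\end{lemma}
\begin{proof}
Consider the map $U\mapsto(1-\eps)U+\eps sA_t(U)+\eps g$. By \eqref{eq:diff}, its differences are given by the matrices $(1-\eps)I+\eps sL$. For small $\eps>0$, these have nonnegative entries and row sums at most $1-\eps(1-Ks)$. The map is therefore a contraction in $U$ and preserves order in $(U,g)$. This gives solvability, order preservation and the first estimate. The second follows from $g=J_{t,s}(g-sA_t(g))$.
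\end{proof}

In particular, \eqref{eq:start} and \eqref{eq:CN} are uniquely solvable. We use the classical equivalence of the trapezoidal and midpoint rules. With $Y^n:=U^n-\frac\tau2V^n$, the scheme \eqref{eq:CN} becomes
\begin{equation}\label{eq:mid}
 \partial_\tau Y^n=V^n=A_{t_n}(Y^{n+1/2}),\qquad
 Y^{n+1/2}=U^n=J_{t_n,\tau/2}Y^n .
\end{equation}

\subsection{Weighted energy estimates}
For a node $\bar x$ and a length $R\ge h$, define
\[
 \rho_j=R^{-1}e^{-|x_j-\bar x|/R},\qquad (f,g)=h\sum_j\rho_jf_jg_j,\qquad \norm f^2=(f,f),
\]
and put $\norm f_1^2=\norm f^2+\norm{Df}^2$ and $\norm f_2^2=\norm f_1^2+\norm{\Dh f}^2$. All constants are independent of $\bar x$ and $R$. We have $\norm f\le C\norm f_\infty$, shifts by one node are bounded in $\norm\cdot$, and $|\rho_j-\rho_{j-1}|\le2hR^{-1}\rho_j$. Summation by parts therefore gives
\begin{equation}\label{eq:sbp}
 |(Df,Dg)+(f,\Dh g)|\le CR^{-1}\norm f\,\norm{Dg}.
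\end{equation}
Averaging $|f(\bar x)|\le|f_j|+h\sum_{\bar x\le x_i<x_j}|(Df)_i|$ over the nodes $x_j\in[\bar x,\bar x+R]$ gives
\begin{equation}\label{eq:sob}
 |f(\bar x)|\le C(\norm f+R\norm{Df}).
\end{equation}
The next estimate is obtained by testing with the second difference, as in \cite{SS,BPR2}.

\begin{lemma}[Energy estimate]\label{lem:energy}
There is $C_0=C_0(K)\ge1$ with the following property. Let $R\ge h+C_0\sqrt\tau$ and $\theta\in\{1/2,1\}$, and suppose that
$\partial_\tau e^n=L^ne^{n+\theta}+f^n$ with $L^n\in\mathcal L$ for $0\le n<N$. Then
\[
 \max_{n\le N}\norm{e^n}_1^2+\sum_{n<N}\tau\norm{e^{n+\theta}}_2^2
 \le C\exp\bigl(CN\tau(1+R^{-2})\bigr)\Bigl(\norm{e^0}_1^2+\sum_{n<N}\tau\norm{f^n}^2\Bigr).
\]
\end{lemma}
\begin{proof}
Write $e=e^{n+\theta}$ and $g=L^ne+f^n$. Then $\norm g\le C(\norm e_2+\norm{f^n})$ and
\[
 (g,\Dh e)\ge K^{-1}\norm{\Dh e}^2-C(\norm e_1+\norm{f^n})\norm{\Dh e}.
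\]
Since $\theta\ge1/2$, estimate \eqref{eq:sbp} and Young's inequality yield
\[
 \partial_\tau\norm{e^n}_1^2\le2(g,e)+2(Dg,De)
 \le-c\norm e_2^2+C_1(1+R^{-2})\norm e_1^2+C\norm{f^n}^2,
\]
with $C_1=C_1(K)$. Choose $C_0$ and $\tau_0$ so that $C_1\tau(1+R^{-2})\le1/2$. As $\norm e_1^2\le\norm{e^n}_1^2+\norm{e^{n+1}}_1^2$, the discrete Gronwall inequality completes the proof.
\end{proof}

For $N\ge1$, put $R_N=h+C_0\sqrt{N\tau}$. A weight of this width converts the energy estimate into a maximum-norm bound.

\begin{lemma}\label{lem:source}
Let $N\tau\le T$, $e^0=0$, and $\partial_\tau e^n=L^ne^{n+1}+f^n$ with $L^n\in\mathcal L$. Suppose that $f^n=0$ for $n\ge N$, and that $\sum_{n<N}\tau\norm{f^n}^2\le\Phi^2$ for $R=R_N$ and every $\bar x$. Then
$\norm{e^n}_\infty\le C\sqrt{N\tau}\,\Phi$ whenever $n\tau\le T$.
\end{lemma}
\begin{proof}
For $n\le N$, Lemma~\ref{lem:energy} gives $\norm{De^n}\le C\Phi$ and
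\[
 \norm{e^n}\le C\sum_{k<N}\tau\bigl(\norm{e^{k+1}}_2+\norm{f^k}\bigr)\le C\sqrt{N\tau}\,\Phi .
\]
Since $h\norm{De^n}\le C\norm{e^n}$, estimate \eqref{eq:sob} bounds $|e^n(\bar x)|$ as claimed. For $n\ge N$ we have $e^{n+1}=(I-\tau L^n)^{-1}e^n$, and Lemma~\ref{lem:dmp} applies.
\end{proof}

\section{Convergence with an implicit start}\label{sec:3}
We show that the implicit start makes $V^{n+1}-V^n$ decay fast enough for a comparison with the backward Euler scheme. In this section, $u_0$ is bounded and measurable, and one of the following holds:
\begin{equation}\label{eq:cases}
 \begin{aligned}
 &m\ge3, &&\omega(r):=\sup_{|x-y|\le r}|u_0(x)-u_0(y)|;\\
 &m=2\text{ and $u_0$ is Lipschitz},\quad &&\omega(r):=r\norm{u_0'}_\infty .
 \end{aligned}
\end{equation}
We put $\delta:=\omega(\sqrt\tau)+\sqrt\tau(1+\norm{u_0}_\infty)$.

\subsection{Decay of the time oscillations}
We begin with the regularity produced by the starting steps.

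\begin{lemma}\label{lem:start}
Under \eqref{eq:cases}, we have $\norm{U^0}_\infty\le C(1+\norm{u_0}_\infty)$ and
\begin{equation}\label{eq:Y0}
 \tau^{1/2}\bigl(1+\norm{Y^0}_\infty+\norm{DY^0}_\infty\bigr)+\tau\norm{\Dh Y^0}_\infty
 +\tau^{3/2}\norm{D\Dh Y^0}_\infty\le C\delta .
\end{equation}
\end{lemma}
\begin{proof}
Let $g$ be a mollification of $u_0$ at scale $\sqrt\tau$. Then $\norm{g-u_0}_\infty\le\delta$ and $\norm{g^{(i)}}_\infty\le C\delta\tau^{-i/2}$ for $i=1,2$. Hence $\tau\norm{A_t(g)}_\infty\le C\delta$, and \eqref{eq:dmp} gives $\norm{B^k-g}_\infty\le C\delta$ for $0\le k\le m$. This proves the bound for $U^0$.

For $k\ge1$, equation \eqref{eq:start} now gives $\tau\norm{A_{k\sigma}(B^k)}_\infty\le C\delta$. By \eqref{eq:diff}, the function $e=B^k-g$ satisfies $\norm{\Dh e}_\infty\le C(\delta/\tau+\norm{De}_\infty)$. The discrete Landau inequality $\norm{De}_\infty^2\le C\norm e_\infty\norm{\Dh e}_\infty$ allows us to absorb the last term. Thus
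\[
 \tau^{1/2}\norm{DB^k}_\infty\le C\delta,\qquad \tau\norm{\Dh B^k}_\infty\le C\delta\qquad(k\ge1).
\]
For $k\ge2$, we insert $DA_{k\sigma}(B^k)=D(B^k-B^{k-1})/\sigma$ in \eqref{eq:DA} and obtain $\tau^{3/2}\norm{D\Dh B^k}_\infty\le C\delta$. In the second case of \eqref{eq:cases} we have $\tau^{1/2}\norm{DB^0}_\infty\le\delta$, so this also holds for $k=1$. Finally,
$Y^0=(1-\frac{\tau}{2\sigma})B^m+\frac{\tau}{2\sigma}B^{m-1}$, and \eqref{eq:Y0} follows.
\end{proof}

The main estimate of this section is the following. Its essential feature is that $\gamma>0$.

\begin{proposition}\label{prop:decay}
Assume \eqref{eq:cases}. There is $\gamma=\gamma(K,T,m)\in(0,1/2]$ such that, for $N\ge1$ with $t_N\le T$, for $R=R_N$, and for every $\bar x$,
\begin{equation}\label{eq:decay}
 \sum_{n<N}(n+1)^{1+\gamma}\norm{V^{n+1}-V^n}^2\le C\delta^2\tau^{-2}.
\end{equation}
\end{proposition}
\begin{proof}
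Put $\eps=\tau(1+R^{-2})$, so that $\eps\le C/N$. We use the normalized quantities
\begin{gather*}
 q_n=\frac\tau\delta\bigl(1+\norm{U^n}_2\bigr),\qquad
 E_n=\frac{\tau^2}{\delta^2}\norm{\Dh Y^n}^2,\qquad
 M_n=\frac{\tau^{3/2}}\delta\norm{D\Dh Y^n},\\
 P_n=\frac{\tau^{3/2}}\delta\norm{DV^n},\qquad
 H_n=\frac\tau\delta\norm{V^{n+1}-V^n}.
\end{gather*}
By \eqref{eq:Y0}, $E_0+M_0\le C$. By \eqref{eq:diff} and \eqref{eq:mid}, $\partial_\tau Y^n=L^nY^{n+1/2}+A_{t_n}(0)$. Hence Lemma~\ref{lem:energy} gives $\sum_{n\le N}\tau\norm{U^n}_2^2\le C\delta^2/\tau$. Since $\delta^2\ge\tau$, it follows that
\begin{equation}\label{eq:q}
 \sum_{n\le N}q_n^2\le C .
\end{equation}

\noindent\textit{Step 1: second and third differences.}
By \eqref{eq:DA},
\begin{equation}\label{eq:DV}
 \norm{DV^n-\tilde aD\Dh U^n}\le C(1+\norm{U^n}_2).
\end{equation}
Together with \eqref{eq:mid} and \eqref{eq:sbp}, this gives
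\begin{align*}
 \partial_\tau\norm{\Dh Y^n}^2=2(\Dh U^n,\Dh V^n)
 &\le-2(D\Dh U^n,DV^n)+CR^{-1}\norm{\Dh U^n}\norm{DV^n}\\
 &\le-c\norm{DV^n}^2+C(1+R^{-2})(1+\norm{U^n}_2)^2 .
\end{align*}
In normalized form,
\begin{equation}\label{eq:E}
 E_{n+1}-E_n\le-cP_n^2+C\eps q_n^2 .
\end{equation}
Next, $Y^{n+1}=2U^n-Y^n$ and \eqref{eq:DV} give $M_{n+1}\le M_n+C(P_n+\sqrt\tau\,q_n)$. By \eqref{eq:q} and $N\tau\le T$, we have $\sqrt\tau\sum_{n\le N}q_n\le C$. Thus
\begin{equation}\label{eq:M}
 M_n\le C\Bigl(1+\sum_{k\le n}P_k\Bigr),\qquad n\le N.
\end{equation}
Finally, we take the inner product of $\Dh Y^n=\Dh U^n-\frac\tau2\Dh V^n$ with $\Dh Y^n$ and use \eqref{eq:sbp}:
\[
 \norm{\Dh Y^n}^2\le\norm{\Dh Y^n}\norm{\Dh U^n}
 +C\tau\bigl(\norm{D\Dh Y^n}+R^{-1}\norm{\Dh Y^n}\bigr)\norm{DV^n}.
\]
By Young's inequality,
\begin{equation}\label{eq:interp}
 E_n\le C(q_n^2+M_nP_n+\eps P_n^2).
\end{equation}

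\noindent\textit{Step 2: gain of a power.}
Let $0<\gamma\le1/2$ and $S=\sum_{n\le N}(n+1)^\gamma P_n^2$, which is finite. The constants in this step do not depend on $\gamma$. The Cauchy--Schwarz inequality gives
\[
 \Bigl(\sum_{k\le n}P_k\Bigr)^2\le4(n+1)^{1/4}\sum_{k\le n}(k+1)^{3/4}P_k^2 .
\]
Since $\sum_{n\ge k}(n+1)^{\gamma-7/4}\le5(k+1)^{\gamma-3/4}$, estimate \eqref{eq:M} yields the Hardy-type bound
\[
 \sum_{n\le N}(n+1)^{\gamma-2}M_n^2\le C(1+S).
\]
Consequently, by \eqref{eq:q}, \eqref{eq:interp} and the Cauchy--Schwarz inequality,
\[
 \sum_{n\le N}(n+1)^{\gamma-1}E_n\le C\bigl(1+S^{1/2}(1+S)^{1/2}+S\bigr)\le C(1+S).
\]
Now multiply \eqref{eq:E} by $(n+1)^\gamma$ and sum over $n\le N$. As $(n+1)^\gamma-n^\gamma\le2\gamma(n+1)^{\gamma-1}$ for $n\ge1$, we obtain
\[
 cS\le E_0+2\gamma\sum_{n=1}^N(n+1)^{\gamma-1}E_n+C\le C+C\gamma(1+S).
\]
We fix $\gamma$ so small that the last term can be absorbed. Then $S\le C$.

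\noindent\textit{Step 3: time differences.}
Put $d=V^{n+1}-V^n$ and $y=V^{n+1}+V^n$, so that $U^{n+1}-U^n=\tau y/2$. By \eqref{eq:Ftx}, \eqref{eq:diff} and $\norm{V^k}\le C(1+\norm{U^k}_2)$,
\[
 \norm{d-\tfrac\tau2\tilde a\Dh y}\le C\tau\bigl(\norm{Dy}+1+\norm{U^n}_2+\norm{U^{n+1}}_2\bigr)
\]
for some $\tilde a$ with values in $[K^{-1},K]$. Hence, by \eqref{eq:sbp},
\begin{align*}
 \norm{DV^{n+1}}^2-\norm{DV^n}^2&=(Dd,Dy)\le-(d,\Dh y)+CR^{-1}\norm d\norm{Dy}\\
 &\le-\frac c\tau\norm d^2+C\eps\norm{Dy}^2+C\tau\bigl(1+\norm{U^n}_2+\norm{U^{n+1}}_2\bigr)^2 .
\end{align*}
In normalized form,
\[
 P_{n+1}^2-P_n^2\le-cH_n^2+C\eps(P_n^2+P_{n+1}^2)+C\tau^2(q_n^2+q_{n+1}^2).
\]
We multiply by $(n+1)^{1+\gamma}$ and sum over $n<N$. Using $\eps\le C/N$ and \eqref{eq:q}, we find
\[
 \sum_{n<N}(n+1)^{1+\gamma}H_n^2\le CS+C\tau^2N^{1+\gamma}\le C .\qedhere
\]
\end{proof}

\subsection{Maximum-norm stability and convergence}
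For $l\le n$, let $\mathcal S^{n,l}=J_{t_n,\tau}\circ\dots\circ J_{t_{l+1},\tau}$ be the backward Euler solution operator from $t_l$ to $t_n$, with $\mathcal S^{l,l}=I$. The next lemma shows that the two schemes differ less and less as the starting index increases.

\begin{lemma}\label{lem:BE}
Under \eqref{eq:cases}, for $0\le l\le n$ and $t_n\le T$,
\begin{equation}\label{eq:BE}
 \norm{U^n-\mathcal S^{n,l}U^l}_\infty\le C\delta(l+1)^{-\gamma/2}.
\end{equation}
\end{lemma}
\begin{proof}
Set $e^n=U^n-\mathcal S^{n,l}U^l$ for $n\ge l$ and $e^n=0$ for $n<l$. By \eqref{eq:CN} and \eqref{eq:diff},
\[
 \partial_\tau e^n=L^ne^{n+1}+f^n,\qquad f^n=-\tfrac12(V^{n+1}-V^n)\mathbf 1_{\{n\ge l\}},
\]
with $L^n\in\mathcal L$. We keep these operators fixed and split $f$ according to the blocks
$I_k=\{n\colon 2^k\le n+1<2^{k+1},\ t_{n+1}\le T\}$.
For a nonempty block, take $N=1+\max I_k\le2^{k+1}$. Proposition~\ref{prop:decay} gives
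\[
 \sum_{n\in I_k}\tau\norm{f^n}^2\le C2^{-k(1+\gamma)}\delta^2\tau^{-1}
\]
for $R=R_N$ and every $\bar x$. By Lemma~\ref{lem:source}, this block contributes at most $C2^{-k\gamma/2}\delta$ to $\norm{e^n}_\infty$. Only blocks with $2^{k+1}>l+1$ contribute, and summing over them proves \eqref{eq:BE}.
\end{proof}

To include discontinuous data, let $\Sigma\subset\R$ be finite and put $Q_\Sigma=([0,T]\times\R)\setminus(\{0\}\times\Sigma)$. The following lemma is proved in Appendix~\ref{sec:A1}.

\begin{lemma}\label{lem:disc}
Let $u_0$ be bounded and continuous on $\R\setminus\Sigma$. Then \eqref{eq:pde} has exactly one bounded viscosity solution $u\in C(Q_\Sigma)$ with $u(0,\cdot)=u_0$ on $\R\setminus\Sigma$. Moreover, for every $M\ge\norm{u_0}_\infty$ there are smooth functions $g_\eps^-<u_0<g_\eps^+$, $0<\eps<1$, such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $g_\eps^\pm=\pm(M+1)$ outside a compact subset of $\R\setminus\Sigma$;
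\item the viscosity solutions $u_\eps^\pm$ with data $g_\eps^\pm$ converge to $u$ locally uniformly in $Q_\Sigma$ as $\eps\downarrow0$.
\end{enumerate}
\end{lemma}

We now prove the first main result.

\begin{theorem}\label{thm:Ran}
Assume \textup{(A)}. Let $u_0$ be bounded and measurable, and let $m\ge3$, or let $u_0$ be bounded and Lipschitz, and let $m=2$. Let $U^n$ be given by \eqref{eq:start} and \eqref{eq:CN}, with $h\le K^{-2}$ and $\tau\le\tau_0$. Then, for $t_n\le T$ and $\omega$ as in \eqref{eq:cases},
\begin{equation}\label{eq:stab}
 \norm{U^n}_\infty\le C(1+\norm{u_0}_\infty),\qquad
 \norm{U^n-\mathcal S^{n,0}U^0}_\infty\le C\bigl(\omega(\sqrt\tau)+\sqrt\tau(1+\norm{u_0}_\infty)\bigr).
\end{equation}
If, in addition, $u_0$ is continuous outside a finite set $\Sigma$, then
\[
 \max_{(t_n,x_j)\in E}|U_j^n-u(t_n,x_j)|\to0\qquad\text{as }(h,\tau)\to(0,0)
\]
for every compact set $E\subset Q_\Sigma$, where $u$ is the viscosity solution of \eqref{eq:pde}.
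\end{theorem}
\begin{proof}
The second estimate in \eqref{eq:stab} is \eqref{eq:BE} with $l=0$. The first follows from it, from Lemma~\ref{lem:start}, and from the bound $\norm{\mathcal S^{n,0}g}_\infty\le C(1+\norm g_\infty)$ given by \eqref{eq:dmp}.

For convergence, fix a sequence $(h,\tau)\to(0,0)$. Call a family of grid functions $g_h$ admissible if it is uniformly bounded and $g_h-u_0\to0$ locally uniformly on $\R\setminus\Sigma$. For such a family, apply Lemma~\ref{lem:disc} with $M\ge\sup_h\norm{g_h}_\infty$. For each $\eps$, we eventually have
\begin{equation}\label{eq:sandwich}
 g_\eps^-\le g_h\le g_\eps^+ .
\end{equation}
By Lemma~\ref{lem:dmp}, $g_\eps^--C_\eps\tau\le J_{t,s}g_h\le g_\eps^++C_\eps\tau$ for $s\le\tau$. Hence $J_{t,s}g_h$ is admissible. It follows that all $B^k$ and $Y^0$ are admissible. Since $U^n=J_{t_n,\tau/2}Y^n$ and $Y^{n+1}=2U^n-Y^n$, so is $U^l$ for each fixed $l$.

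We apply \eqref{eq:sandwich} to $g_h=U^l$ and obtain
$\mathcal S^{n,l}g_\eps^-\le\mathcal S^{n,l}U^l\le\mathcal S^{n,l}g_\eps^+$.
The backward Euler scheme is monotone, stable and consistent. Moreover, $t_l\to0$, and \eqref{eq:dmp} gives $\norm{\mathcal S^{n,l}g_\eps^\pm-g_\eps^\pm}_\infty\le C_\eps t_n$. By \cite{BS}, the functions $\mathcal S^{n,l}g_\eps^\pm$ converge to $u_\eps^\pm$ locally uniformly in $[0,T]\times\R$. Letting $\eps\downarrow0$ shows that $\mathcal S^{n,l}U^l\to u$ uniformly on $E$. The finitely many levels $n<l$ converge by admissibility. Thus \eqref{eq:BE} yields
\[
 \limsup_{(h,\tau)\to(0,0)}\ \max_{(t_n,x_j)\in E}|U_j^n-u(t_n,x_j)|
 \le C(1+\norm{u_0}_\infty)(l+1)^{-\gamma/2},
\]
and we let $l\to\infty$.
\end{proof}

\section{Limits of the plain Crank--Nicolson scheme}\label{sec:4}
We first define the limit problem and estimate the profile of the oscillating layer. We then construct the two correctors and apply them to data with corners and jumps.

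In this section $m=0$, so that $t_n=n\tau$, and limits are taken along a sequence with
\begin{equation}\label{eq:lambda}
 h\downarrow0,\qquad \tau/h\to\lambda\in[0,\infty).
\end{equation}
We fix finitely many distinct points $\xi_i$ and put $j_i=\lfloor\xi_i/h\rfloor$. The weighted norms are taken with $R=1$ and $\bar x=0$. Constants may now depend on the data and on the sequence in \eqref{eq:lambda}.

\subsection{The transmission problem and the layer profile}
Let $L^2_\rho$ be the space $L^2(Q;e^{-|x|}\dd x\dd t)$, and let $\mathcal W$ be the Hilbert space of functions $Z$ with $Z,Z_x,Z_{xx},Z_t\in L^2_\rho$. Multiplication by $(\cosh x)^{-1/2}$ identifies $\mathcal W$ with the usual parabolic Sobolev space. In particular, $C_c^\infty([0,T]\times\R)$ is dense in $\mathcal W$, each $Z\in\mathcal W$ is continuous in time with values in the weighted $H^1$ space, and $|Z(t,x)|\le Ce^{|x|/2}\norm Z_{\mathcal W}$.

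Let $g$ be bounded and Lipschitz, and let $\kappa_i$ be locally Lipschitz on $(0,T]$ with
\begin{equation}\label{eq:kappabound}
 |\kappa_i(t)|+t|\kappa_i'(t)|\le C .
\end{equation}
We consider the transmission problem
\begin{equation}\label{eq:TP}
 \begin{cases}
 v_t=F(t,x,v,v_x,v_{xx}) & \text{for }x\notin\{\xi_i\},\\[2pt]
 v_x(t,\xi_i+)-v_x(t,\xi_i-)=-\kappa_i(t), & \\[2pt]
 v(0,\cdot)=g. &
 \end{cases}
\end{equation}
To define its solutions, put
\[
 G_t(x)=\frac{\sqrt t}2e^{-|x|/\sqrt t},\qquad \Psi(t,x)=\sum_i\kappa_i(t)G_t(x-\xi_i),\qquad \Psi(0,x)=0.
\]
Then $\Psi_{xx}=\Psi/t-\sum_i\kappa_i\delta_{\xi_i}$, where $\delta_\xi$ is the Dirac mass. The $L^2(\R)$ norms of $\Psi/t$, $\Psi_x$ and $\Psi_t$ are at most $Ct^{-1/4}$. A solution of \eqref{eq:TP} is a function $v=\Psi+Z$ such that
\begin{equation}\label{eq:TPZ}
 Z\in\mathcal W,\qquad Z(0,\cdot)=g,\qquad v_t=F(t,x,v,v_x,Z_{xx}+\Psi/t)\quad\text{a.e. in }Q .
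\end{equation}
Such a function is continuous and satisfies the jump condition for almost every $t$. The following proposition is proved in Appendix~\ref{sec:A2}.

\begin{proposition}\label{prop:TP}
Problem \eqref{eq:TP} has a unique solution $v$. Let $u$ be the viscosity solution of \eqref{eq:pde} with data $g$. Then $v=u$ if and only if all $\kappa_i$ vanish identically. If $\kappa_i>0$ on $(0,T]$ for every $i$, then $v>u$ in $Q$. If $\kappa_i<0$ on $(0,T]$ for every $i$, then $v<u$ in $Q$.
\end{proposition}

We next study the kernel $\Gamma_s$ in \eqref{eq:ab}, with $\Gamma_0=\mathbf e_0$. Its multiplier is the high-frequency factor in the linear analysis of Giles and Carter \cite{GC}.

\begin{lemma}[Layer profile]\label{lem:profile}
Let $w$ be a finitely supported sequence and $W(s)=\Gamma_s*w$. Then $W\in C([0,\infty);\ell^2)\cap C^1((0,\infty);\ell^1)$, and for $s>0$,
\begin{gather}
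 W'_{j+1}-2W'_j+W'_{j-1}=4W_j,\label{eq:Weq}\\
 \norm W_{\ell^1}+s\norm{W'}_{\ell^1}\le Ce^{-s/2},\quad
 \norm{W'}_{\ell^2}\le Cs^{-3/4},\quad
 \norm{((1+|j|)W_j)_j}_{\ell^2}\le C(1+s^{-1/4}).\label{eq:West}
\end{gather}
The constant depends only on bounds for the support and the entries of $w$. If $w\ne0$, then $W(s)\ne0$ for every $s$.
\end{lemma}
\begin{proof}
Put $y=s/\sin^2(\theta/2)$. The multiplier $e^{-y}$ of $\Gamma_s$ is nonzero for $\theta\ne0$, which gives the last assertion. The second difference has multiplier $-4\sin^2(\theta/2)$, which gives \eqref{eq:Weq}. For the estimates, it suffices to take $w=\mathbf e_0$. We use Parseval's identity and the inequality
\begin{equation}\label{eq:carlson}
 \norm f_{\ell^1}\le C\bigl(M^{1/2}\norm f_{\ell^2}+M^{-1/2}\norm{(jf_j)_j}_{\ell^2}\bigr),\qquad M\ge1,
\end{equation}
which follows by splitting the sum at $|j|=M$.

Let $s\le1$. The sequences $\mathbf e_0-\Gamma_s$ and $-s\partial_s\Gamma_s$ have multipliers $1-e^{-y}$ and $ye^{-y}$, both bounded by $\min\{1,y\}$. Since $|\partial_\theta y|\le s^{-1/2}y^{3/2}$, their $\theta$-derivatives are bounded by $Cs^{-1/2}\min\{1,y\}$. The $L^2(-\pi,\pi)$ norm of $\min\{1,y\}$ is at most $Cs^{1/4}$. Thus both sequences satisfy $\norm f_{\ell^2}\le Cs^{1/4}$ and $\norm{(jf_j)_j}_{\ell^2}\le Cs^{-1/4}$. Taking $M=s^{-1/2}$ in \eqref{eq:carlson} proves \eqref{eq:West}, and we also obtain continuity at $s=0$.

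For $s\ge1$ we have $y\ge s$. Hence $e^{-y}$, $ye^{-y}$ and their $\theta$-derivatives are at most $Ce^{-s/2}$, and we take $M=1$. Finally, $s\mapsto e^{-y}$ is smooth on $(0,\infty)$ with values in the periodic $C^1$ functions, so $W\in C^1((0,\infty);\ell^1)$.
\end{proof}

\subsection{Construction of the correctors}
Let $w_{i,h}$ be sequences supported in a fixed finite set, with $w_{i,h}\to w_i$. With $s_i(t)$ as in \eqref{eq:introjump}, define
\begin{equation}\label{eq:kappa}
 \kappa_i(t)=\beta(t,\xi_i)\norm{\Gamma_{s_i(t)}*w_i}_{\ell^1}\quad\text{if }\lambda>0,
 \qquad \kappa_i(t)=0\quad\text{if }\lambda=0 .
\end{equation}
The functions $\alpha,\beta$ are bounded and Lipschitz, and $\alpha\ge K^{-1}$. Hence \eqref{eq:West} implies \eqref{eq:kappabound}.

Write $\alpha_i^n=\alpha(t_n,\xi_i)$ and $\beta_i^n=\beta(t_n,\xi_i)$. We place the profile on the grid by setting
\[
 \phi_i[s]_j=h^{-1}(\Gamma_s*w_{i,h})_{j-j_i},\qquad
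 s_i^n=\frac{h^2}\tau\sum_{k<n}\alpha_i^k,\qquad \phi_i^n=\phi_i[s_i^n].
\]
We then define
\[
 \eta_i^n=(-1)^n\phi_i^n,\qquad \chi^n=\sum_i\beta_i^n|\phi_i^n|,\qquad
 \Theta^n=-\frac\tau2\sum_i\eta_i^n,\qquad \psi^n=(t_{n+1}^{-1}-\Dh)^{-1}\chi^n .
\]
The sequences $\Theta^n$ and $\psi^n$ are the oscillating and the nonoscillating corrector.

We identify a sequence $X^n_j$, $t_{n+1}\le T$, with the step function equal to $X_j^n$ on $[t_n,t_{n+1})\times[x_j,x_{j+1})$ and to zero elsewhere. Its squared $L^2_\rho$ norm is comparable to $\sum_n\tau\norm{X^n}^2$. We write $X^n\approx\widetilde X^n$ if the difference tends to zero in $L^2_\rho$.

\begin{lemma}\label{lem:osc}
We have $\max_n\norm{\Theta^{n+1/2}}_1\to0$ and
\begin{gather}
 \partial_\tau\Theta^n\approx\sum_i\eta_i^n,\qquad
 \Dh\Theta^{n+1/2}\approx\sum_i\alpha_i^n\eta_i^n,\qquad
 (x-\xi_i)\eta_i^n\approx0,\qquad \chi^{n+1}\approx\chi^n,\label{eq:osc}\\
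 |\chi^n|_{L^1}+t_{n+1}|\partial_\tau\chi^n|_{L^1}\le C .\label{eq:chi}
\end{gather}
\end{lemma}
\begin{proof}
The numbers $s_i^n$ and $s_i^{n+1}-s_i^n$ are comparable to $nh^2/\tau$ and $h^2/\tau$, respectively. The three estimates in \eqref{eq:West} therefore give, for $s\in[s_i^n,s_i^{n+1}]$,
\begin{align}
 |\phi_i[s]|_{L^1}+(n+1)|\phi_i^{n+1}-\phi_i^n|_{L^1}&\le C,\label{eq:p1}\\
 |\phi_i[s]-\phi_i^n|_{L^2}\le Ch^{-1/2}\int_{s_i^n}^{s_i^{n+1}}r^{-3/4}\dd r&\le C\tau^{-1/4}(n+1)^{-3/4},\label{eq:p2}\\
 |(x-\xi_i)\phi_i^n|_{L^2}&\le C(h^{1/2}+\tau^{1/4}).\label{eq:p3}
\end{align}
For $n=0$, estimate \eqref{eq:p3} follows directly from the finite support of $w_{i,h}$. Estimate \eqref{eq:p1} implies \eqref{eq:chi}, and \eqref{eq:p3} implies the third relation in \eqref{eq:osc}.

Since $\sum_n\tau\cdot\tau^{-1/2}(n+1)^{-3/2}\le C\sqrt\tau$, every sequence obeying the bound in \eqref{eq:p2} tends to zero in $L^2_\rho$. This gives the first relation in \eqref{eq:osc}, because $\partial_\tau\Theta^n=(-1)^n\sum_i\phi_i^{n+1/2}$. It also gives the last one, because $|\beta_i^{n+1}-\beta_i^n|\,|\phi_i^n|_{L^2}\le C\tau h^{-1/2}\to0$.

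Next, $\Theta^{n+1/2}=(-1)^n\frac\tau4\sum_i(\phi_i^{n+1}-\phi_i^n)$. By \eqref{eq:Weq},
\[
 \Dh\Theta^{n+1/2}=(-1)^n\sum_i\frac\tau{h^2}\int_{s_i^n}^{s_i^{n+1}}\phi_i[s]\dd s .
\]
The interval of integration has length $\alpha_i^nh^2/\tau$, so \eqref{eq:p2} proves the second relation in \eqref{eq:osc}. Finally, $f=\Theta^{n+1/2}$ satisfies $|f|_{L^2}\le C\tau^{3/4}$ and $|\Dh f|_{L^1}\le C$. The inequalities $|Df|_{L^2}^2\le\norm f_\infty|\Dh f|_{L^1}$ and $\norm f_\infty^2\le2|f|_{L^2}|Df|_{L^2}$ then give $|Df|_{L^2}\le C\tau^{1/4}$.
\end{proof}

The second corrector converges to the singular part $\Psi$ of the limit.

\begin{lemma}\label{lem:lift}
Let $\Psi$ be defined with the functions \eqref{eq:kappa}. Then $\norm{\psi^0}_1\to0$, $\max_{t_n\le T}\norm{\psi^n-\Psi(t_n,\cdot)}_\infty\to0$, and
\begin{equation}\label{eq:lift}
 \bigl(\psi^{n+1/2},\ D_0\psi^{n+1/2},\ \Dh\psi^{n+1/2}+\chi^n,\ \partial_\tau\psi^n\bigr)
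 \to(\Psi,\Psi_x,\Psi/t,\Psi_t)\quad\text{in }L^2_\rho .
\end{equation}
\end{lemma}
\begin{proof}
\textit{Step 1: the kernel.}
We have $((t^{-1}-\Dh)^{-1}f)_j=h\sum_kG_t^h(x_j-x_k)f_k$, where
\[
 G_t^h(x_j)=\frac{h\,e^{-\varrho|j|}}{2\sinh\varrho},\qquad 2\sinh\frac\varrho2=\frac h{\sqrt t}.
\]
This formula gives $\norm{G_t^h}_\infty\le\sqrt t/2$. It also shows that, locally uniformly in $t>0$, the step functions $G_t^h$, $D_0G_t^h$ and $\partial_tG_t^h$ converge in $L^2(\R)$ to $G_t$, $\partial_xG_t$ and $\partial_tG_t$, and that $G_t^h\to G_t$ uniformly. At a frequency $|k|\le\pi/h$, the symbol of $G_t^h$ is at most $C(t^{-1}+k^2)^{-1}$. The symbol of $\partial_tG_t^h$ is $t^{-2}$ times its square. By Parseval's identity,
\[
 t^{-1}|G_t^h|_{L^2}+t^{-1/2}|DG_t^h|_{L^2}+|\partial_tG_t^h|_{L^2}\le Ct^{-1/4}.
\]
With $*$ denoting the convolution above, we have
\begin{equation}\label{eq:psi}
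 \psi^n=G^h_{t_{n+1}}*\chi^n,\qquad
 \partial_\tau\psi^n=G^h_{t_{n+2}}*\partial_\tau\chi^n+\tau^{-1}(G^h_{t_{n+2}}-G^h_{t_{n+1}})*\chi^n .
\end{equation}
Thus \eqref{eq:chi} gives $\norm{\psi^n}_\infty\le Ct_{n+1}^{1/2}$ and
\begin{equation}\label{eq:dom}
 t_{n+1}^{-1}|\psi^n|_{L^2}+t_{n+1}^{-1/2}|D\psi^n|_{L^2}+|\partial_\tau\psi^n|_{L^2}\le Ct_{n+1}^{-1/4}.
\end{equation}
In particular, $\norm{\psi^0}_1\le C\tau^{1/4}$.

\noindent\textit{Step 2: the source.}
Fix $i$. Put $X_h^n=\Gamma_{s_i^n}*w_{i,h}$, and put $X(t)=\Gamma_{s_i(t)}*w_i$ if $\lambda>0$ and $X(t)=0$ if $\lambda=0$. Define $p_h^n=\beta_i^n|X_h^n|$ and $p(t)=\beta(t,\xi_i)|X(t)|$, where absolute values are taken entrywise. Then $\kappa_i=\sum_jp_j$. We claim that, in $\ell^1$,
\begin{equation}\label{eq:pconv}
 p_h^n\to p(t)\ \text{ if }t_n\to t>0,\qquad
 \partial_\tau p_h^{n}\to p'(t)\ \text{ for a.e. $t$, with }n=\lfloor t/\tau\rfloor .
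\end{equation}
If $\lambda=0$, then $s_i^n\to\infty$. By \eqref{eq:West}, both norms are at most $C(1+t_n^{-1})e^{-s_i^n/2}\to0$.

If $\lambda>0$, then $s_i^n\to s_i(t)$ and $\partial_\tau s_i^n\to s_i'(t)$. Lemma~\ref{lem:profile} gives $X_h^n\to X(t)$ and $\partial_\tau X_h^n\to X'(t)$ in $\ell^1$. This proves the first limit. The zeros of $X_j$ at which $X_j'\ne0$ are isolated. Hence, outside a countable set of times, every $j$ satisfies $X_j(t)\ne0$ or $X_j'(t)=0$. At such times, $\partial_\tau|X_h^n|$ converges entrywise to $|X|'(t)$. It is dominated by $|\partial_\tau X_h^n|$, which converges in $\ell^1$, so the convergence holds in $\ell^1$. The same argument shows that $|X|$ is differentiable in $\ell^1$ at these times. Since $\beta(\cdot,\xi_i)$ is differentiable almost everywhere, \eqref{eq:pconv} follows.

\noindent\textit{Step 3: convergence.}
By \eqref{eq:pconv}, the measures $h\sum_j\chi_j^n\delta_{x_j}$ have bounded total variation and concentrate at the points $\xi_i$, with limiting masses $\kappa_i(t)$. For almost every $t$, the same holds for $\partial_\tau\chi^n$, with masses $\kappa_i'(t)$. By \eqref{eq:psi} and the convergence of the kernels, $\psi^n\to\Psi(t,\cdot)$ uniformly whenever $t_n\to t>0$. For $t=0$, this follows from $\norm{\psi^n}_\infty\le Ct_{n+1}^{1/2}$. We obtain the stated uniform convergence.

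In the same way, for almost every $t$ and $n=\lfloor t/\tau\rfloor$, the functions $\psi^k$, $D_0\psi^k$ and $\psi^k/t_{k+1}$, $k\in\{n,n+1\}$, converge in $L^2(\R)$ to $\Psi$, $\Psi_x$ and $\Psi/t$, and $\partial_\tau\psi^n$ converges to $\Psi_t$. By \eqref{eq:dom} and dominated convergence, these limits hold in $L^2(Q)$. Since $\Dh\psi^k=\psi^k/t_{k+1}-\chi^k$ and $\chi^{n+1}\approx\chi^n$, this proves \eqref{eq:lift}.
\end{proof}

\subsection{Convergence for data with corners and jumps}
We first identify the limit for any initial value that consists of a regular part and the spikes $\Theta^0$.

\begin{proposition}\label{prop:limit}
Assume \eqref{eq:lambda}, and let $g$ be bounded and Lipschitz. Let $Y^n$, $n\ge0$, be grid functions such that
\begin{equation}\label{eq:hyp}
 \sup_n\norm{\partial_\tau Y^n-A_{t_n}(Y^{n+1/2})}_\infty\to0,\qquad \norm{Y^0-\Theta^0-g}_1\to0 .
\end{equation}
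Then $Y_j^{n+1/2}-v(t_n,x_j)\to0$ locally uniformly in $[0,T]\times\R$, where $v$ solves \eqref{eq:TP} with the functions \eqref{eq:kappa}.
\end{proposition}
\begin{proof}
As $T$ is arbitrary, it suffices to consider indices with $t_{n+1}\le T$. Write $v=\Psi+Z$. Given $\eps>0$, choose $\zeta\in C_c^\infty([0,T]\times\R)$ with $\norm{\zeta-Z}_{\mathcal W}\le\eps$. Define
\[
 \bar Y^n=\zeta(t_n,\cdot)+\psi^n,\qquad \widehat Y^n=\bar Y^n+\Theta^n,\qquad
 X^n=\bigl(\bar Y^{n+1/2},\ D_0\bar Y^{n+1/2},\ \Dh\bar Y^{n+1/2}+\chi^n\bigr).
\]
By \eqref{eq:lift}, $X^n\to(\zeta+\Psi,\zeta_x+\Psi_x,\zeta_{xx}+\Psi/t)$ and $\partial_\tau\bar Y^n\to\zeta_t+\Psi_t$ in $L^2_\rho$. Hence \eqref{eq:lin}, \eqref{eq:Ftx} and \eqref{eq:TPZ} give
\begin{equation}\label{eq:reg}
 \limsup_{h\downarrow0}\norm{\partial_\tau\bar Y^n-F(t_n,x_j,X^n)}_{L^2_\rho}\le C\eps .
\end{equation}

To estimate the residual of $\widehat Y^n$, put $z^n=\sum_i(\alpha_i^n\eta_i^n-\beta_i^n|\eta_i^n|)$. Lemma~\ref{lem:osc} and \eqref{eq:lin} give
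\[
 A_{t_n}(\widehat Y^{n+1/2})\approx F\bigl(t_n,x_j,X^n+(0,0,z^n)\bigr)
 =F(t_n,x_j,X^n)+F_\infty(t_n,x_j,z^n)+\mathcal N^n,
\]
where the last equality defines $\mathcal N^n$. The choice of $\alpha$ and $\beta$ in \eqref{eq:ab} means precisely that
\[
 F_\infty\bigl(t,x,\alpha(t,x)\eta-\beta(t,x)|\eta|\bigr)=\eta\qquad\text{for all }\eta\in\R .
\]
At a given node, we use this identity at the nearest point $\xi_i$. The other points are at distance at least $c$ from the node, and $a_\pm$ are Lipschitz. Therefore
\[
 \Bigl|F_\infty(t_n,x_j,z^n)-\sum_i\eta_i^n\Bigr|\le C\sum_i|x_j-\xi_i|\,|\eta_i^n| .
\]
By \eqref{eq:osc}, $F_\infty(t_n,x_j,z^n)\approx\partial_\tau\Theta^n$.

Next, \eqref{eq:lin} and \eqref{eq:Finf} give $|\mathcal N^n|\le C\min\{|z^n|,1+|X^n|\}$. Fix $r>0$. Outside the strips $|x-\xi_i|<r$, the first entry of the minimum tends to zero in $L^2_\rho$ by \eqref{eq:osc}. The second entry converges in $L^2_\rho$, so the upper limit of its norm on these strips tends to zero as $r\downarrow0$. Thus $\mathcal N^n\approx0$. Together with \eqref{eq:reg}, this proves
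\[
 \limsup_{h\downarrow0}\norm{\partial_\tau\widehat Y^n-A_{t_n}(\widehat Y^{n+1/2})}_{L^2_\rho}\le C\eps .
\]

By \eqref{eq:hyp} and Lemma~\ref{lem:lift}, we also have $\limsup\norm{Y^0-\widehat Y^0}_1\le C\eps$. We now apply \eqref{eq:diff} and Lemma~\ref{lem:energy}, with $\theta=1/2$, to $e^n=Y^n-\widehat Y^n$. This gives $\limsup\max_n\norm{e^n}_1\le C\eps$. Every grid function satisfies $|f_j|\le Ce^{|x_j|/2}\norm f_1$. Hence Lemmas~\ref{lem:osc} and~\ref{lem:lift} yield
\[
 \limsup_{h\downarrow0}\ \sup_{n,j}\,e^{-|x_j|/2}\bigl|Y_j^{n+1/2}-v(t_n,x_j)\bigr|\le C\eps,
\]
and we let $\eps\downarrow0$.
\end{proof}

It remains to compute the spikes produced by the data. We begin with corners.

\begin{theorem}\label{thm:corner}
Assume \textup{(A)} and \eqref{eq:lambda}, and let $U^n$ be given by \eqref{eq:CN} with $m=0$. Let $u_0$ be bounded and Lipschitz, with
\[
 u_0''=\sum_id_i\delta_{\xi_i}+u_2,\qquad d_i\ne0,\quad u_2\in L^\infty(\R).
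\]
Suppose that $\xi_i/h-j_i\to\vartheta_i\in[0,1]$, which always holds along a subsequence, and put
\begin{equation}\label{eq:wcorner}
 w_i=F_\infty(0,\xi_i,d_i)\bigl((1-\vartheta_i)\mathbf e_0+\vartheta_i\mathbf e_1\bigr).
\end{equation}
Then $U_j^n-v(t_n,x_j)\to0$ locally uniformly in $[0,T]\times\R$, where $v$ solves \eqref{eq:TP} with $g=u_0$ and the functions \eqref{eq:kappa}. Moreover, the following hold for the viscosity solution $u$ of \eqref{eq:pde}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $v=u$ if and only if either $\lambda=0$, or $a_+(t,\xi_i)=a_-(t,\xi_i)$ for all $i$ and all $t\in(0,T]$.
\item If $\lambda>0$ and $a_+(t,\xi_i)>a_-(t,\xi_i)$ for all $i$ and $t\in(0,T]$, then $v>u$ at every point of $Q$. If $\lambda>0$ and the reverse inequality holds for all $i$ and $t$, then $v<u$ at every point of $Q$.
\end{enumerate}
\end{theorem}
\begin{proof}
Define $w_{i,h}$ by \eqref{eq:wcorner} with $\xi_i/h-j_i$ in place of $\vartheta_i$. If $\varphi_j$ is the piecewise linear hat function at $x_j$, then
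\[
 (\Dh U^0)_j=\frac1h\sum_id_i\varphi_j(\xi_i)+\frac1h\int_\R u_2\varphi_j\dd x .
\]
By \eqref{eq:Finf}, the positive homogeneity of $F_\infty$, and the Lipschitz continuity of $a_\pm$, the function $r_h=V^0-\sum_i\phi_i^0$ is bounded uniformly in $h$. As a step function, it converges almost everywhere to $F(0,x,u_0,u_0',u_2)$. It therefore converges in $L^2(\R;e^{-|x|}\dd x)$, and continuity of translations gives $h\norm{Dr_h}\to0$. Since $\tau\le Ch$,
\[
 \norm{Y^0-\Theta^0-u_0}_1=\frac\tau2\norm{r_h}_1\to0 .
\]
In view of \eqref{eq:mid}, Proposition~\ref{prop:limit} proves the convergence. As $w_i\ne0$, Lemma~\ref{lem:profile} shows that for $\lambda>0$ the number $\kappa_i(t)$ has the sign of $a_+(t,\xi_i)-a_-(t,\xi_i)$. Assertions (i) and (ii) now follow from Proposition~\ref{prop:TP}.
\end{proof}

A jump produces spikes that are larger by the factor $h^{-1}$.

\begin{theorem}\label{thm:jump}
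Assume \textup{(A)} and \eqref{eq:lambda} with $\lambda>0$, and let $U^n$ be given by \eqref{eq:CN} with $m=0$. Let $u_0=u_1+\sum_id_i\mathbf 1_{(\xi_i,\infty)}$, where $u_1$ is bounded and Lipschitz and $d_i\ne0$. Put
\[
 w_i=F_\infty(0,\xi_i,d_i)\mathbf e_0+F_\infty(0,\xi_i,-d_i)\mathbf e_1 .
\]
Let $v$ solve \eqref{eq:TP} with $g=0$, with the functions \eqref{eq:kappa}, and with $f^{\mu\nu}$ replaced by zero in \eqref{eq:F}. Then
\[
 hU_j^n-v(t_n,x_j)\to0\quad\text{locally uniformly in }[0,T]\times\R .
\]
If $a_+(t,\xi_i)>a_-(t,\xi_i)$ for all $i$ and $t\in(0,T]$, then $v>0$ in $Q$, and $U^n_j\to+\infty$ locally uniformly in $Q$ at the exact rate $h^{-1}$. Under the reverse inequality, $v<0$ in $Q$, and $U_j^n\to-\infty$ at the same rate.
\end{theorem}
\begin{proof}
Let $A_t^0$ be the operator $A_t$ with $f^{\mu\nu}=0$. Then $\norm{hA_t(U)-A_t^0(hU)}_\infty\le Kh$. Thus the sequence $hY^n$ satisfies the first condition in \eqref{eq:hyp} for $A_t^0$. Take $w_{i,h}=w_i$. We have
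\[
 h\Dh U^0=h^{-1}\sum_id_i(\mathbf e_{j_i}-\mathbf e_{j_i+1})+h\Dh u_1 .
\]
The last term is uniformly bounded and tends to zero almost everywhere. By \eqref{eq:Finf}, the function $r_h=hV^0-\sum_i\phi_i^0$ is bounded at the nodes $j_i$ and $j_i+1$, and $|r_h|\le C(h+|h\Dh u_1|)$ at all other nodes. Hence $\norm{r_h}\to0$. Since $\norm{hU^0}_1\le Ch^{1/2}$ and $\tau\le Ch$,
\[
 \norm{hY^0-\Theta^0}_1\le\norm{hU^0}_1+\frac\tau2\norm{r_h}_1\le C(h^{1/2}+\norm{r_h})\to0 .
\]
Proposition~\ref{prop:limit} gives the convergence. The viscosity solution with zero data and $f^{\mu\nu}=0$ is zero, so Lemma~\ref{lem:profile} and Proposition~\ref{prop:TP} give the sign of $v$.
\end{proof}

\section{The uncertain volatility model}\label{sec:5}
We apply the theorems to the two payoffs considered in \cite{PFV}. The computations there use the price variable and nonuniform grids, whereas we use a uniform grid in the logarithm $x$ of the price. Let $t$ be the time to maturity, $r$ the interest rate, and $0<\sigma_{\min}<\sigma_{\max}$ the volatility bounds. The lower price of an option solves
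\[
 u_t=\inf_{\sigma_{\min}\le\mu\le\sigma_{\max}}\Bigl\{\frac{\mu^2}2(u_{xx}-u_x)\Bigr\}+ru_x-ru .
\]
Assumption (A) holds, with $a_+=\sigma_{\min}^2/2<a_-=\sigma_{\max}^2/2$. Hence
\[
 \alpha=\sigma_{\max}^{-2}+\sigma_{\min}^{-2},\qquad \beta=\sigma_{\max}^{-2}-\sigma_{\min}^{-2}<0 .
\]
Let $\tau=\lambda h$ with a fixed $\lambda>0$.

\paragraph{Butterfly payoff.}
For strikes $0<k_1<k_2<k_3$ with $k_1+k_3=2k_2$, take
\[
 u_0(x)=(e^x-k_1)_+-2(e^x-k_2)_++(e^x-k_3)_+ .
\]
Then $\xi_i=\log k_i$ and $(d_1,d_2,d_3)=(k_1,-2k_2,k_3)$. By Theorem~\ref{thm:corner}, every sequence of refinements of the plain scheme has a convergent subsequence. Each limit lies strictly below the true price at every point of $Q$. If the middle strike is a node of each grid, then the limit satisfies
\[
 v_x(t,\xi_2+)-v_x(t,\xi_2-)=k_2\Bigl(\frac{\sigma_{\max}^2}{\sigma_{\min}^2}-1\Bigr)
 \norm{\Gamma_{\alpha t/\lambda^2}}_{\ell^1}.
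\]
Evaluating the multiplier at $\theta=\pi$ shows that the last norm is at least $e^{-\alpha t/\lambda^2}$.

\paragraph{Digital payoff.}
For $u_0=\mathbf 1_{(\log k,\infty)}$, the true price is nonnegative and bounded. By Theorem~\ref{thm:jump}, the plain scheme tends to $-\infty$ at the rate $h^{-1}$ at every point of $Q$.

\paragraph{Rannacher time stepping.}
By Theorem~\ref{thm:Ran}, two backward Euler steps or half steps restore convergence to the true price for the butterfly payoff. Three restore it for the digital payoff. This holds for every $\lambda$, and indeed for any way in which $h$ and $\tau$ tend to zero.

\appendix
\section{Auxiliary results on the continuous problems}\label{sec:A}
We prove Lemma~\ref{lem:disc} and Proposition~\ref{prop:TP}. We use the following standard facts, valid under (A): bounded semicontinuous viscosity subsolutions and supersolutions of \eqref{eq:pde} that are ordered at $t=0$ remain ordered, and a bounded continuous viscosity solution exists for bounded Lipschitz data \cite{CIL,FS}.

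\subsection{Discontinuous data}\label{sec:A1}
\begin{proof}[Proof of Lemma~\ref{lem:disc}]
By mollification and a cutoff, choose smooth $g_\eps^-<u_0<g_\eps^+$ that satisfy (i) and $|g_\eps^\pm|\le M+1$, and such that $g_\eps^+-g_\eps^-\le\eps$ where $|x|\le1/\eps$ and $\operatorname{dist}(x,\Sigma)\ge\eps$. Put $\kappa=1/(8K)$, $s=t+\eps^2$, and
\[
 H_\xi=\Bigl(\frac{\eps^2}s\Bigr)^{2\kappa/K}e^{-\kappa(x-\xi)^2/s},\qquad
 \Phi_\eps=e^{C_*t}\Bigl(\eps+\frac{\eps^2x^2}{1+\eps^2x^2}+\sum_{\xi\in\Sigma}H_\xi\Bigr).
\]
For coefficients with the bounds in \eqref{eq:lin}, direct differentiation gives
\[
 \frac{\partial_tH_\xi-\tilde a\,\partial_x^2H_\xi-\tilde b\,\partial_xH_\xi}{H_\xi}
 \ge(\kappa-4K\kappa^2)\frac{(x-\xi)^2}{s^2}-2K\kappa\frac{|x-\xi|}s\ge-2K^2\kappa .
\]
The first two derivatives of $\eps^2x^2/(1+\eps^2x^2)$ are $O(\eps)$. Thus, for large $C_*=C_*(K)$, the function $\Phi_\eps$ is a classical supersolution of every linear equation with such coefficients. By \eqref{eq:lin}, $u_\eps^-+4(M+1)\Phi_\eps$ is a viscosity supersolution of the equation in \eqref{eq:pde}. It dominates $g_\eps^+$ at $t=0$, so
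\[
 0\le u_\eps^+-u_\eps^-\le4(M+1)\Phi_\eps .
\]
The right-hand side tends to zero locally uniformly in $Q_\Sigma$. Comparison also gives $u_\eps^-\le u_{\eps'}^+$ for all $\eps,\eps'$. Hence $u_\eps^\pm$ have a common locally uniform limit $u$ in $Q_\Sigma$. It is bounded, takes the initial values off $\Sigma$, and is a viscosity solution by stability. Given two such solutions, take $M$ larger than their bounds. Comparison, applied to their semicontinuous envelopes, places both between $u_\eps^-$ and $u_\eps^+$. Therefore they coincide, and $u$ does not depend on $M$.
\end{proof}

\subsection{The transmission problem}\label{sec:A2}
We use two classical estimates. Let $\mathcal P=\partial_t-\tilde a\partial_x^2-\tilde b\partial_x-\tilde c$ have measurable coefficients with the bounds in \eqref{eq:lin}. Let $Q'$ be a bounded rectangle, and let $e\in W^{2,1}_2(Q')\cap C(\overline{Q'})$ satisfy $\mathcal Pe\ge-f$ almost everywhere.
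\begin{enumerate}[label=\textup{(K\arabic*)}]
\item If $e\ge0$ on the parabolic boundary of $Q'$, then $e\ge-C\norm f_{L^2(Q')}$.
\item If $e\ge0$, if $(t_0,x_0)\in\overline{Q'}$ is not on the parabolic boundary, and if $Q''$ is a compact rectangle in the interior of $Q'\cap\{t<t_0\}$, then $\norm e_{L^p(Q'')}\le C(e(t_0,x_0)+\norm f_{L^2(Q')})$ for some $p>0$.
\end{enumerate}
The constants and $p$ do not depend on $e$ or $f$. These are Krylov's maximum principle and the weak Harnack inequality of Krylov and Safonov in one space dimension; see \cite{KS} and \cite[Chapter~VII]{Lieb}.

\begin{proof}[Proof of Proposition~\ref{prop:TP}]
\textit{Step 1: existence and uniqueness.}
We use a contraction argument of Cordes--Campanato type. For $y=(\cosh x)^{-1/2}Z$, equation \eqref{eq:TPZ} takes the form $y_t=\mathcal F(t,x,y,y_x,y_{xx})$ with $y(0,\cdot)\in H^1(\R)$. Here $\mathcal F(\cdot,\cdot,0)\in L^2(Q)$, and $\mathcal F$ satisfies \eqref{eq:lin} with the same bounds for $\tilde a$ and larger bounds for $\tilde b,\tilde c$. Given $f\in L^2(Q)$, let $y$ solve $y_t-Ky_{xx}=f$ with this initial value, and set $\mathcal Tf=\mathcal F(t,x,y,y_x,y_{xx})-Ky_{xx}$. Solutions correspond to fixed points of $\mathcal T$.

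Use the norm $\norm f_*=\norm{e^{-\Lambda t}f}_{L^2(Q)}$ with $\Lambda\ge1$. For zero initial data, testing the heat equation with $-e^{-2\Lambda t}y_{xx}$ and with $e^{-2\Lambda t}y$ gives $K\norm{y_{xx}}_*\le\norm f_*$ and $\norm y_*+\norm{y_x}_*\le C\Lambda^{-1/2}\norm f_*$. Hence $\mathcal T$ has Lipschitz constant at most $1-K^{-2}+C\Lambda^{-1/2}$. It is a contraction for large $\Lambda$.

\noindent\textit{Step 2: vanishing jumps.}
Let $Z^0\in\mathcal W$ be the solution with all $\kappa_i=0$. By \eqref{eq:lin}, $|\mathcal PZ^0|\le K$ for a suitable $\mathcal P$. The function $\Phi=e^{3Kt}\cosh x$ satisfies $\mathcal P\Phi\ge0$, and $|Z^0|\le Ce^{|x|/2}$. Apply (K1) on large rectangles to $(1+\norm g_\infty)e^{2Kt}+\eps\Phi\pm Z^0$, and let $\eps\downarrow0$. This shows that $Z^0$ is bounded.

Suppose that a smooth function $\varphi$ touches $Z^0$ strictly from above at a point where $\varphi_t>F(t,x,\varphi,\varphi_x,\varphi_{xx})$. On a small rectangle and for small $\eps>0$, the function $e=\varphi-\eps-Z^0$ satisfies $\mathcal Pe\ge0$ for a suitable $\mathcal P$ and is nonnegative on the parabolic boundary. It is negative at the contact point, which contradicts (K1). Touching from below is treated in the same way. Thus $Z^0$ is the viscosity solution $u$. Conversely, if $v=u$, then $\Psi=Z^0-Z\in\mathcal W$, so all $\kappa_i$ vanish.

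\noindent\textit{Step 3: strict comparison.}
Assume that all $\kappa_i$ are positive, and put $e=v-u=\Psi+Z-Z^0$. By \eqref{eq:lin} and \eqref{eq:TPZ},
\[
 e_t=\tilde a\bigl(\Psi/t+(Z-Z^0)_{xx}\bigr)+\tilde be_x+\tilde ce\quad\text{a.e. in }Q
\]
for suitable measurable coefficients, which define $\mathcal P$. Let $\Psi^r$ be a mollification of $\Psi$ in $x$ at scale $r$, and put $e^r=\Psi^r+Z-Z^0\in\mathcal W$. Then $\Psi^r_{xx}\le\Psi^r/t$. Hence $\mathcal Pe^r\ge-f^r$ with $f^r\to0$ in $L^2(Q)$. Also, $e^r(0,\cdot)=0$ and $e^r\to e$ uniformly.

We apply (K1) to $e^r+\eps\Phi$ on a large rectangle, and let first $r\downarrow0$ and then $\eps\downarrow0$. This gives $e\ge0$. Suppose that $e(t_0,x_0)=0$ with $t_0>0$. Applying (K2) to $e^r+\norm{e^r-e}_\infty$ and letting $r\downarrow0$, we find that $e=0$ on $(0,t_0)\times\R$. This is impossible, since $e_x$ jumps by $-\kappa_i(t)\ne0$ at $\xi_i$. Hence $v>u$ in $Q$. If all $\kappa_i$ are negative, we apply the same argument to $-e$.
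\end{proof}

\end{document}
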